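\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}{Procedure}

\title{A short proof of tree factor packing\\ in random and pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree on $t$ vertices and let $t\mid n$. Bal, Frieze, Krivelevich
and Loh showed that edge-disjoint $T$-factors can cover nearly all the edges
of a random or pseudo-random graph on $n$ vertices. We derive their three
theorems from one short argument, based on an explicit family of vertex
partitions whose size does not depend on $n$. The argument also gives better
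bounds. In $G_{n,p}$, with high probability at most an $\eps$-fraction of the
edges is left uncovered once $\eps^4np\ge Ct^2\log n$, where $C$ is an
absolute constant. No further divisibility is needed, which confirms a
conjecture of the same authors.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with $t\ge2$ vertices. A \emph{$T$-factor} of a graph is a
spanning subgraph in which every component is a copy of $T$; the number of
vertices must therefore be a multiple of $t$. For $T=K_2$ this is a perfect
matching, and Erd\H{o}s and R\'enyi \cite{ER} located its threshold in the
random graph $G_{n,p}$ at $\frac{\log n}{n}$. \L uczak and Ruci\'nski
\cite{LR} showed that the threshold is the same for every fixed tree.

Above the threshold, one can ask for so many edge-disjoint $T$-factors that
few edges remain. Bal, Frieze, Krivelevich and Loh \cite{BFKL} studied this
problem for $G_{n,p}$ and for the following class of pseudo-random graphs.
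Write $d(v)$ for the degree of $v$ and $d(u,v)$ for the number of common
neighbors of $u$ and $v$. A subscript $S$ means that only neighbors in the
set $S$ are counted.

\begin{definition}
An $n$-vertex graph is \textbf{$(\eps,p)$-regular} if $d(v)\ge(1-\eps)np$ for
all $v$, and $d(u,v)\le(1+\eps)np^2$ for all $u\ne v$.
\end{definition}

Theorem 1 of \cite{BFKL} states that if $T$ is fixed, $t\mid n$ and
$\eps^6np^4\gg\log^3n$, then an $(\eps,p)$-regular graph has edge-disjoint
$T$-factors which miss at most a $2\eps^{1/3}$-fraction of its edges. We prove
a stronger form. Here and below, $C$ is an absolute constant; $C=10^{12}$ will
do.

\begin{maintheorem}\label{pseudo}
Let $T$ be a tree on $t\ge 2$ vertices, let $t\mid n$, and suppose that
$\eps^4np^2\ge Ct^2\log n$. Then every $(\eps,p)$-regular graph on $n$
vertices has edge-disjoint $T$-factors which miss at most a
$\sqrt{8\eps}$-fraction of its edges.
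\end{maintheorem}

This contains the earlier result for every $\eps$: that result is trivial for
$\eps\ge1/8$, and otherwise $\sqrt{8\eps}\le(8\eps)^{1/3}=2\eps^{1/3}$.

For $G_{n,p}$ there are two theorems in \cite{BFKL}, each missing an
$O(\eps)$-fraction of the edges with high probability. Theorem 2 there
assumes $t\mid n$ and $\eps^4np\gg\log^2n$. Theorem 3 there fixes $\eps$ and
allows $np$ to be a large constant times $\log n$, but requires $n$ to be
divisible by a large constant depending on $T$ and $\eps$. Conjecture 1 of
that paper asserts that $t\mid n$ is enough in this range too. Our second
result implies both theorems and the conjecture.

\begin{maintheorem}\label{random}
Let $T$ be a tree on $t\ge 2$ vertices, let $t\mid n$, and suppose that
$\eps^4np\ge Ct^2\log n$. Then with probability at least $1-2/n$, the graph
$G_{n,p}$ has edge-disjoint $T$-factors which miss at most an $\eps$-fraction
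of its edges.
\end{maintheorem}

We keep the outline of \cite{BFKL}, which goes back to Frieze and Krivelevich
\cite{FK}: cover the graph by blow-ups of $T$, share out the edges at random
among the blow-ups, and assemble factors from perfect matchings. Two changes
shorten the proof.

First, the blow-ups in \cite{BFKL} come from $\Theta(\eps^{-2}\log n)$ random
permutations. One must then prove that every edge is covered about equally
often, and a separate bootstrapping argument is needed to save the extra
logarithm. We write the blow-ups down explicitly, using the linear hash
functions of Carter and Wegman \cite{CW}. The covering estimate becomes the
fact that two points determine a line, and no bootstrapping is needed.

Second, \cite{BFKL} follows degrees and co-degrees through the random sharing
of edges, and then quotes two matching lemmas from \cite{FK}, one for
pseudo-random and one for random graphs. We follow a single lower bound on
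edge counts, which survives the sharing by one union bound and gives the
matchings at once. The same union bound handles the randomness of $G_{n,p}$.
Neither matching lemma is used, and we quote only the Chernoff bound, the
classical criterion for disjoint perfect matchings, and Bertrand's postulate.

The union bound in question (Lemma \ref{thin}) is the one used for random
bipartite graphs in \cite[Lemma 1]{FK} and \cite[Lemma 2.4]{FKMS}; a version
for random subgraphs of dense graphs is \cite[Theorem 1.4]{FKS}. Lemma
\ref{mix} is a second moment calculation in the manner of Thomason \cite{Th}.
The idea of giving up the edges inside a bounded number of vertex sets appears
in the proof of Theorem 3 of \cite{BFKL}.

Throughout, $0<\eps<1$, $0<p\le1$ and $\nu=n/t$. Logarithms are natural,
$A\gg B$ means $A/B\to\infty$, and $e(X,Y)$ is the number of edges between
disjoint sets $X$ and $Y$.

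\section{Concentration and matchings}

We collect the two standard tools here. The first is the Chernoff bound, in a
form which follows from Theorems 2.1 and 2.10 of \cite{JLR}.

\begin{theorem}\label{chernoff}
Let $N$ be a binomial or hypergeometric random variable, and let $0<\delta<1$.
Then
\begin{align*}
\Prob{N<(1-\delta)m}&\le e^{-\delta^2m/3} &&\text{if } 0\le m\le\mathbb{E}[N],\\
\Prob{N>(1+\delta)m}&\le e^{-\delta^2m/3} &&\text{if } m\ge\mathbb{E}[N].
\end{align*}
\end{theorem}

The second is the Gale--Ryser criterion for an $s$-regular spanning subgraph
(see \cite[Problem 7.16]{Lo}), together with K\H{o}nig's theorem that an
$s$-regular bipartite graph splits into $s$ perfect matchings.

\begin{theorem}\label{gale}
Let $s\ge0$ be an integer. A bipartite graph with sides $A,B$ of size $\nu$
has $s$ edge-disjoint perfect matchings if and only if
$e(X,Y)\ge s(|X|+|Y|-\nu)$ for all $X\subseteq A$ and $Y\subseteq B$.
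\end{theorem}

\section{Proof of Theorem \ref{pseudo}}\label{secpseudo}

We begin with a construction that serves both theorems. Let $G$ be a graph on
$n=t\nu$ vertices, and let $0<\delta<1/4$ satisfy $\delta\nu\ge2t$. By
Bertrand's postulate there is a prime $q$ with
\[ t/\delta\le q\le 2t/\delta\le\nu. \]
Identify $V(T)$ with $\Z_t$ and $V(G)$ with $\Z_t\times\{1,\dots,\nu\}$. Group
the vertices $(a,x)$ into $q$ \emph{blocks} according to $x\bmod q$, and split
each block into $t$ equal \emph{cells} according to $a$. A cell $S$ has
$\lfloor\nu/q\rfloor$ or $\lceil\nu/q\rceil$ vertices, so
\begin{equation}\label{cell}
\frac{\delta\nu}{4t}\le\frac{\nu}{2q}\le|S|\le\frac{2\nu}{q}\le\delta\nu.
\end{equation}

For each $\lambda=(\alpha,\beta)\in\Z_q^2$, color $V(G)$ with the vertices of
$T$ by the rule
\[ f_\lambda(a,x)=a+\langle\alpha+\beta x\rangle \pmod t, \]
where $\langle z\rangle\in\{0,\dots,q-1\}$ is the residue of $z$ modulo $q$.
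Within a block, this just shifts $a$ by a constant. Hence every color class
consists of one cell from each block, and has exactly $\nu$ vertices.

The \emph{blow-up} $G_\lambda$ consists of those edges $uv$ of $G$ for which
$u$ and $v$ lie in different blocks and $f_\lambda(u)f_\lambda(v)$ is an edge
of $T$. It is the union of $t-1$ bipartite graphs with sides of size $\nu$,
one for each edge of $T$. As in \cite{BFKL}, we call these its
\emph{super-edges}.

\begin{lemma}\label{lines}
Each edge of $G$ lies in at most $\kappa:=2(t-1)\lceil q/t\rceil^2$ of the
$q^2$ blow-ups.
\end{lemma}

\begin{proof}
Let $u=(a,x)$ and $v=(b,y)$ lie in different blocks. Since
$x\not\equiv y\pmod q$, the values $\langle\alpha+\beta x\rangle$ and
$\langle\alpha+\beta y\rangle$ determine $\lambda$. There are $2(t-1)$ ordered
pairs of adjacent colors for $u$ and $v$, and each of them leaves at most
$\lceil q/t\rceil$ possibilities for each of the two values.
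\end{proof}

We need only one property of the super-edges.

\begin{definition}
Let $d>0$. A bipartite graph with sides $A,B$ of size $\nu$ is
\textbf{$d$-dense} if $e(X,Y)\ge d|X||Y|$ for all $X\subseteq A$ and
$Y\subseteq B$ with $|X|+|Y|>\nu$.
\end{definition}

\begin{lemma}\label{thin}
Keep each edge of a $d$-dense bipartite graph independently with probability
$\theta$, where $\delta^2\theta d\nu\ge36\log n$. With probability at least
$1-n^{-3}$, the kept edges contain $\lfloor(1-\delta)\theta d\nu\rfloor$
edge-disjoint perfect matchings.
\end{lemma}

\begin{proof}
Let $e'(X,Y)$ count kept edges. Consider $X,Y$ with $|X|+|Y|>\nu$, and let
$k\ge1$ be the size of the smaller set. The larger has more than $\nu/2$
elements, so Theorem \ref{chernoff} gives
\[
\Prob{e'(X,Y)<(1-\delta)\theta d|X||Y|}
\le e^{-\delta^2\theta dk\nu/6}\le n^{-6k}.
\]
The larger set omits fewer than $k$ vertices of its side, so there are at most
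$n^{2k}$ pairs $X,Y$ with a given $k$. Thus, except with probability
$\sum_{k\ge1}n^{-4k}\le n^{-3}$, every such pair satisfies
\[
e'(X,Y)\ge(1-\delta)\theta d|X||Y|\ge(1-\delta)\theta d\nu\,(|X|+|Y|-\nu),
\]
where the last step is $(\nu-|X|)(\nu-|Y|)\ge0$. Now apply Theorem \ref{gale},
whose condition is trivial when $|X|+|Y|\le\nu$.
\end{proof}

The following procedure makes the blow-ups edge-disjoint. We will take
$\rho=1$ for Theorem \ref{pseudo} and $\rho=p$ for Theorem \ref{random}.

\begin{procedure}\label{proc}
Given $0<\rho\le1$, do the following independently for each edge of $G$.
\begin{enumerate}
\item[\textbf{P1}] Keep the edge with probability $\rho$. Call the graph of
kept edges $G(\rho)$.
\item[\textbf{P2}] If the edge is kept, assign it to at most one of the
blow-ups containing it, choosing each with probability exactly $1/\kappa$.
\end{enumerate}
\end{procedure}

Step \textbf{P2} is possible by Lemma \ref{lines}.

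\begin{lemma}\label{pack}
Suppose that all super-edges of all the blow-ups are $d$-dense, and that
$\delta^4\rho dn\ge1000\,t^2\log n$. Then with probability at least $1-1/n$,
the graph $G(\rho)$ has edge-disjoint $T$-factors covering at least
$(1-4\delta)\rho dn^2/2$ edges.
\end{lemma}

\begin{proof}
Run Procedure \ref{proc}. For a fixed $\lambda$, each edge of $G_\lambda$ is
assigned to $G_\lambda$ independently with probability $\theta=\rho/\kappa$.
Since $\kappa\le18t/\delta^2$, we have $\delta^2\theta d\nu\ge36\log n$. Apply
Lemma \ref{thin} to all $(t-1)q^2\le n^2$ super-edges. With probability at
least $1-1/n$, the edges assigned to each of them contain
\[ s=\lfloor(1-\delta)\theta d\nu\rfloor\ge(1-2\delta)\theta d\nu \]
edge-disjoint perfect matchings.

Take one perfect matching from each super-edge of a blow-up. As $T$ is a tree,
their union is a $T$-factor. So each blow-up supplies $s$ factors, and all
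$q^2s$ factors are edge-disjoint. Using $\lceil q/t\rceil\le(1+\delta)q/t$,
the number of edges they cover is
\[
q^2s(t-1)\nu\ \ge\ (1-2\delta)\frac{\rho d\nu^2q^2}{2\lceil q/t\rceil^2}
\ \ge\ \frac{1-2\delta}{(1+\delta)^2}\cdot\frac{\rho dn^2}{2}
\ \ge\ (1-4\delta)\frac{\rho dn^2}{2}.\qedhere
\]
\end{proof}

It remains to obtain density from degrees and co-degrees.

\begin{lemma}\label{mix}
Consider a bipartite graph with sides $A,B$ of size $\nu$, in which all
degrees are at least $(1-\eta)\nu p$ and any two vertices on the same side
have at most $(1+\eta)\nu p^2$ common neighbors. If $\eta<1/6$ and
$\eta\nu p^2\ge2$, then the graph is $(1-\eta-2\sqrt\eta)p$-dense.
\end{lemma}

\begin{proof}
Let $X\subseteq A$ and $Y\subseteq B$ have sizes $x$ and $y$, with $x+y>\nu$.
By symmetry assume $x\le y$, so that $\nu-y<x\le y$ and $y>\nu/2$. For $v\in B$
put $g(v)=d_X(v)-px$ and $h(v)=\mathbf 1_Y(v)-y/\nu$. We have
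$e(X,B)\ge(1-\eta)\nu px$, and
\[
\sum_{v\in B}d_X(v)^2=\sum_{u\in X}d(u)+\sum_{\substack{u,u'\in X\\u\ne u'}}d(u,u')
\le\nu x+(1+\eta)\nu p^2x^2 .
\]
Expanding the square gives $\sum g^2\le\nu x+3\eta\nu p^2x^2$. Also $\sum h=0$
and $\sum h^2=y(\nu-y)/\nu$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(e(X,Y)-\frac y\nu\,e(X,B)\Big)^2=\Big(\sum gh\Big)^2
&\le y(\nu-y)(x+3\eta p^2x^2)\\
&\le x^2y+3\eta p^2x^2y^2\ \le\ 4\eta p^2x^2y^2,
\end{align*}
where the last step uses $\eta p^2y\ge1$. Hence
$e(X,Y)\ge(1-\eta)pxy-2\sqrt\eta\,pxy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Let $G$ be $(\eps,p)$-regular. We may assume $\eps<1/8$. Set $\delta=\eps/100$,
so that $\delta^4np^2\ge10^4t^2\log n$; in particular $\delta\nu\ge2t$.

Identify $V(G)$ with $\Z_t\times\{1,\dots,\nu\}$ by a uniformly random
bijection. For a cell $S$ and vertices $u\ne v$, the variables $d_S(v)$ and
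$d_S(u,v)$ are hypergeometric, with means at least $(1-\eps)p|S|$ and at most
$(1+\eps)p^2|S|$ respectively. By Theorem \ref{chernoff} and \eqref{cell},
each of the inequalities
\[
d_S(v)\ge(1-\delta)(1-\eps)p|S|,\qquad d_S(u,v)\le(1+\delta)(1+\eps)p^2|S|
\]
fails with probability at most $\exp(-\delta^3np^2/(24t^2))\le n^{-4}$. There
are at most $n^3$ of them, so we can fix a bijection for which they all hold.

In a super-edge, a vertex retains its edges to every cell on the opposite side
except the one in its own block, and that cell has at most $\delta\nu$
vertices. Summing over cells, the degrees in a super-edge are at least
$(1-\delta)^2(1-\eps)\nu p$ and the co-degrees are at most
$(1+\delta)(1+\eps)\nu p^2$. So Lemma \ref{mix} applies with
$\eta=\eps+2\delta$, and all super-edges are $d$-dense for
\[ d=(1-\eta-2\sqrt\eta)p\ge p/10. \]
Lemma \ref{pack} with $\rho=1$ now gives edge-disjoint $T$-factors of $G$
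covering at least $(1-4\delta)dn^2/2$ edges.

Finally, let $D$ be the average degree of $G$. Counting paths of length two
and using convexity, $nD(D-1)\le\sum_{u\ne v}d(u,v)\le(1+\eps)n^3p^2$. Thus
$D\le1+(1+\eps/2)np\le(1+\eps)np$, and $G$ has at most $(1+\eps)pn^2/2$ edges.
The fraction missed is at most
\[
4\delta+\eta+2\sqrt\eta+\eps\le2.06\,\eps+2.02\sqrt\eps\le\sqrt{8\eps},
\]
since $\eps<1/8$.
\end{proof}

\section{Proof of Theorem \ref{random}}

For the random graph we apply Lemma \ref{pack} to $K_n$, whose super-edges are
nearly complete.

\begin{proof}[Proof of Theorem \ref{random}]
Set $\delta=\eps/7$. The hypothesis gives $\delta^4np\ge2000\,t^2\log n$, and
in particular $\delta\nu\ge2t$. Carry out the construction of Section
\ref{secpseudo} with $G=K_n$. In a super-edge, each vertex is joined to all of
the opposite side except one cell. If $|X|+|Y|>\nu$ and, say, $|Y|>\nu/2$,
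then by \eqref{cell},
\[ e(X,Y)\ge|X|(|Y|-\delta\nu)\ge(1-2\delta)|X||Y|. \]
So all super-edges are $(1-2\delta)$-dense. By Lemma \ref{pack} with $\rho=p$,
with probability at least $1-1/n$ the graph $G(p)=G_{n,p}$ has edge-disjoint
$T$-factors covering at least $(1-6\delta)pn^2/2$ edges. By Theorem
\ref{chernoff}, with probability at least $1-1/n$ it has at most
$(1+\delta)pn^2/2$ edges. When both events occur, the fraction missed is at
most $7\delta=\eps$.
\end{proof}

\end{document}
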